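\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\F}{\mathcal F}
\newcommand{\U}{\mathcal U}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Uniform approximation in negative curvature]{Uniform Diophantine approximation and run-length function in negative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study uniform approximation of boundary points of a negatively curved space by the translates of the limit set of a subgroup. The subgroup may be any convex cocompact subgroup of infinite index in a discrete group, or a lattice of codimension one in a geometrically finite Kleinian group. We determine the Hausdorff dimension of the level sets of the uniform exponent. Beyond the exponent $1$, where the theory for quadratic targets in continued fractions ends, there is a second regime governed by the intersections of the translates. In it we find the dimension for general approximating functions and prove a Jarn\'ik-type zero--infinity law. The results apply to singular linear forms on hyperboloids, to the Apollonian gasket and to the run-length function of a geodesic.
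\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

\subsection{Uniform Diophantine approximation}
By Dirichlet's theorem, for every $x\in\mathbb R^n$ and $N\ge1$ the inequality $|q\cdot x-p|<N^{-n}$ has an integer solution with $0<|q|_\infty\le N$. A condition of this kind is called uniform when it is imposed for all large $N$, and asymptotic when it is imposed along a sequence. In the asymptotic case, the theorems of Khintchine and Jarn\'ik decide the Hausdorff measure of the approximable set by a series.

The uniform case is harder. Khintchine \cite{Kh} showed that Dirichlet's bound can be improved at an arbitrary rate for some totally irrational $x$ when $n\ge2$, but not when $n=1$. Baker \cite{Ba} and Rynne \cite{Ry} estimated the dimension of such singular points. For $n=2$, the exact dimension at a prescribed exponent is due to Bugeaud, Cheung \& Chevallier \cite{BCC} and Das, Fishman, Simmons \& Urba\'nski \cite{DFSU}. Existence theorems on manifolds, or with restricted integer vectors, are proved in \cite{KMW,HKN}.

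For orbits of dynamical systems, Bugeaud \& Liao \cite{BL} found that the numbers whose $\beta$-orbits approach $0$ with uniform exponent $w\in[0,1]$ have dimension $\big(\frac{1-w}{1+w}\big)^2$. Tan \& Zhou \cite{TZ} solved the corresponding problem for the Gauss map and a quadratic target. In both cases only countably many points have exponent greater than $1$.

Geometrically, the problem of \cite{TZ} concerns geodesics spiraling around a closed geodesic of the modular surface. The asymptotic theory of spiraling around closed geodesics, submanifolds and convex cores is well developed; see Hersonsky \& Paulin \cite{HP} and Ghosh \& Nandi \cite{GN}. On the uniform side, Beresnevich, Ghosh, Simmons \& Velani \cite{BGSV} introduced singular limit points of Kleinian groups, and showed that there are only trivial ones for approximation by parabolic or hyperbolic fixed points. We show that larger targets have a rich singular theory, whose dimensions can be computed exactly.

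Let $X$ be a complete simply connected Riemannian manifold with pinched sectional curvature at most $-1$. Fix $o\in X$ and give $\partial X$ the visual metric $\rho$ seen from $o$. In the ball model of $\mathbb H^{n+1}$ this is half the Euclidean distance. Let $\Gamma$ be a non-elementary discrete group of isometries, with limit set $\Lambda$ and critical exponent $\delta$.

A \emph{target family} $\F$ is a nonempty finite union of $\Gamma$-orbits of sets $F\subsetneq\Lambda$, each the limit set of its stabilizer $\Gamma_F$, such that one of the following holds.
\begin{itemize}
\item[(A)] The groups $\Gamma_F$ are convex cocompact and have a common critical exponent $\delta_1$. Two-point sets $F$ are allowed, and $\Gamma$ is arbitrary.
\item[(B)] $X=\mathbb H^{n+1}$ with $n\ge2$, $\Gamma$ is geometrically finite, and each $F$ is a round $(n-1)$-sphere bounding a hyperplane on which $\Gamma_F$ acts as a lattice. Here $\delta_1=n-1$.
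\end{itemize}
The \emph{height} of $F$ is $h(F)=1/\diam F\ge1$. Put $\Lambda^*=\Lambda\setminus\bigcup_{F\in\F}F$. For a positive function $\psi$, let
\begin{align*}
\cS(\psi)&=\big\{\xi\in\Lambda^*\colon \forall N\gg1,\ \exists F\in\F \text{ with } h(F)\le N,\ \rho(\xi,F)<\psi(N)\big\},\\
\U(\psi)&=\big\{\xi\in\Lambda^*\colon \forall N\gg1,\ \exists F\in\F \text{ with } h(F)\le N,\ h(F)\rho(\xi,F)<\psi(N)\big\}.
\end{align*}
The first set corresponds to Khintchine's singular points. Its subset $\U(\psi)$ corresponds to the sets of \cite{BL,TZ}. The uniform exponent of $\xi\in\Lambda^*$ is
$$\hat\nu(\xi)=\sup\{w\ge0\colon \xi\in\U(N^{-w})\},\qquad \sup\emptyset=0.$$

Two distinct members of $\F$ are \emph{tangent} if they have exactly one common point, which happens only in case (B). They \emph{cross} if they have more than one. If some members cross, let $\delta_2$ be the largest Hausdorff dimension of the intersection of a crossing pair. Thus $\delta_2=n-2$ in case (B). For $0<w\le1$, set
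$$\Delta(w)=\delta_1+(\delta-\delta_1)\Big(\frac{1-w}{1+w}\Big)^2 .$$
For $1<w\le\infty$, let $\Delta(w)$ be the larger of those of the following numbers that apply:
\begin{equation}\label{two}
\delta_2+\frac{\delta_1-\delta_2}{w}\ \text{ if two members cross},\qquad
\frac{2\delta_1}{1+w}\ \text{ if two members are tangent}.
\end{equation}

\begin{thm}\label{T1}
For every real $w>0$,
$$\dim_H\{\xi\colon\hat\nu(\xi)=w\}=\dim_H\{\xi\colon\hat\nu(\xi)\ge w\}=\Delta(w),$$
except that both sets are empty when $w>1$ and the members of $\F$ are pairwise disjoint.
\end{thm}

Call $\psi\colon[1,\infty)\to(0,\infty)$ \emph{admissible} if $N\psi(N)$ is non-increasing and tends to $0$, and write
$$\lambda=\lambda(\psi)=\liminf_{N\to\infty}\frac{-\log\psi(N)}{\log N}\in[1,\infty].$$
A point is \emph{singular} if it lies in $\cS(\psi)$ for some admissible $\psi$. Equivalently, it lies in $\cS(\eps/N)$ for every $\eps>0$.

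\begin{thm}\label{T2}
If the members of $\F$ are pairwise disjoint, there are no singular points. Otherwise the singular points have dimension $\delta_1$, and for every admissible $\psi$ the set $\U(\psi)$ is infinite and
$$\dim_H\U(\psi)=\dim_H\cS(\psi)=\Delta(\lambda).$$
\end{thm}

These are not limsup sets, yet their Hausdorff measure is decided by a series.

\begin{thm}\label{T3}
Suppose that two members of $\F$ cross, and that $n\ge3$ in case {\rm(B)}. Let $\psi$ be admissible. Let $f$ be a dimension function such that $f(r)/r^{s_1}$ is non-decreasing and $f(r)/r^{s_2}$ is non-increasing, for some $\delta_2<s_1\le s_2<\delta_1$. Then
$$\cH^f(\U(\psi))=\cH^f(\cS(\psi))=
\begin{cases}
0,&\text{if }\ \sum_{N\ge1}N^{\delta_1-\delta_2-1}\psi(N)^{-\delta_2}f(\psi(N))<\infty;\\
\infty,&\text{otherwise.}
\end{cases}$$
\end{thm}

Here is an arithmetic consequence. For integers $n\ge2$ and $D\ge1$, let
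$$V_D=\{(p,q)\in\mathbb Z^{n+1}\times\mathbb Z\colon |p|^2-q^2=D\}.$$
Let $\cS_D(\psi)$ be the set of unit vectors $\xi\in\mathbb R^{n+1}$ such that
$$0<\min\{|p\cdot\xi-q|\colon (p,q)\in V_D,\ |p|\le N\}<\psi(N)\quad\text{for all large }N.$$

\begin{cor}\label{C}
Let $\psi$ be admissible. Then
$$\dim_H\cS_D(\psi)=\begin{cases}
n-2+1/\lambda,&\text{if }n\ge3;\\
2/(1+\lambda),&\text{if $n=2$ and $D$ is a sum of two squares};\\
1/\lambda,&\text{if $n=2$ and $D$ is not a sum of two squares}.
\end{cases}$$
If $n\ge3$ and $0<\sigma<1$, then $\cH^{n-2+\sigma}(\cS_D(\psi))$ is zero or infinite according as $\sum_N\psi(N)^\sigma$ converges or diverges.
\end{cor}

Some comments on these results are in order.
\begin{itemize}
\item Let $\Gamma=\mathrm{PSL}_2(\mathbb Z)$, and let $F$ consist of a real quadratic irrational and its conjugate. Then $\Delta(w)=\big(\frac{1-w}{1+w}\big)^2$. This is the problem of \cite{TZ} with time measured by the logarithm of the denominators. In \cite{TZ} it is measured by the number of partial quotients, which gives a different formula.
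\item The circles of an Apollonian packing form a family of type (B) with tangencies and no crossings. Here $\Delta(w)=1+(\delta-1)\big(\frac{1-w}{1+w}\big)^2$ for $w\le1$, where $\delta=1.305\ldots$, and $\Delta(w)=\frac2{1+w}$ for $w\ge1$.
\item We do not treat cusped targets of higher codimension. Theorem \ref{T3} also leaves out the gauges at the endpoints $\delta_1,\delta_2$ and the regime dominated by tangencies.
\item The schedule of runs used for $w<1$ is that of \cite{BL}, and the tree of orbit points follows Bishop \& Jones \cite{BJ}. Passing from one target to another near their intersection is Khintchine's device \cite{Kh}. Spreading mass over many scales is borrowed from the limsup theory \cite{BDV}. The main additional points are that the earlier changes of target affect the covering numbers only by a bounded factor (Lemma \ref{history}), and that a change of target can be made with no loss in Hausdorff measure (Lemma \ref{iterate}).
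\end{itemize}

\subsection{Run-length function}
The run-length function of an expansion is the length of the longest constant block among its first digits. For continued fractions, the sets on which it grows linearly are studied in \cite{TZ}. To define its geometric counterpart, write $\xi(t)$ for the unit speed ray from $o$ to $\xi$, and $C_F$ for the union of the geodesics with both ends in $F$. Fix a sufficiently large radius. Let $\mathcal R_t(\xi)$ be the length of the longest subinterval of $[0,t]$ during which the ray stays within this radius of a single $C_F$.

\begin{thm}\label{T4}
For $0<\alpha<1$, the set $\{\xi\in\partial X\colon\liminf_{t\to\infty}\mathcal R_t(\xi)/t=\alpha\}$ has dimension $\Delta\big(\frac{\alpha}{1-\alpha}\big)$, except that it is empty when $\alpha>\frac12$ and the members of $\F$ are pairwise disjoint. In case {\rm(A)} with a crossing pair, this dimension equals
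$$\begin{cases}
\delta_1+(\delta-\delta_1)(1-2\alpha)^2,&\text{if }0<\alpha\le\frac12;\\[2pt]
\delta_2+(\delta_1-\delta_2)\frac{1-\alpha}{\alpha},&\text{if }\frac12\le\alpha<1.
\end{cases}$$
\end{thm}

\section{Preliminaries}

\subsection{Properties of negatively curved spaces}
Write $|g|=d(o,go)$ and $(x|y)_z=\frac12(d(z,x)+d(z,y)-d(x,y))$, omitting $z$ when $z=o$. The product extends to $\partial X$, and $\rho(\xi,\eta)=e^{-(\xi|\eta)}$. We use the following standard facts \cite{Bou,GH}.
\begin{itemize}
\item[(G1)] $(x|z)\ge\min\{(x|y),(y|z)\}-1$. Hence, for disjoint compact sets $V,V'\subset X\cup\partial X$, there is $c$ such that each $z\in X$ satisfies $(z|\cdot)\le c$ on all of $V$ or on all of $V'$.
\item[(G2)] $d(\xi(t),\eta(t))=2\max\{0,t-(\xi|\eta)\}+O(1)$. The geodesic from $\xi$ to $\eta$ is at bounded Hausdorff distance from $\{\xi(t),\eta(t)\colon t\ge(\xi|\eta)\}$.
\item[(G3)] For an isometry $g$, we have $(g^{-1}o|\xi)=d(go,[o,g\xi))+O(1)$ and
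$$\rho(g\xi,g\eta)=e^{-|g|+(g^{-1}o|\xi)+(g^{-1}o|\eta)}\rho(\xi,\eta).$$
So the \emph{shadow} $\{\xi\colon d(go,[o,\xi))\le R\}$ has diameter $\ll_R e^{-|g|}$, and on it $g^{-1}$ multiplies distances by $\asymp_R e^{|g|}$.
\item[(G4)] For each $c$ there are $c',L_0$ with the following property. Let $z_0=o,z_1,\ldots$ satisfy $d(z_{j-1},z_j)\ge L_0$ and $(z_{j-1}|z_{j+1})_{z_j}\le c$, and put $t_j=d(o,z_j)$. Then $z_j$ tends to some $\xi\in\partial X$, with $d(z_j,\xi(t_j))\le c'$ and $|t_j-t_{j-1}-d(z_{j-1},z_j)|\le c'$.
\end{itemize}

Put $a(F)=\log h(F)$ and $b(\xi,F)=-\log\rho(\xi,F)$. The possibly empty interval $[a(F),b(\xi,F)]$ is the \emph{run} of $\xi$ along $F$. If $\xi\in\Lambda^*$ and $\ell(t)$ is the greatest length of a run starting by time $t$ (zero if there is none), then
\begin{equation}\label{nu}
\hat\nu(\xi)=\liminf_{t\to\infty}\ell(t)/t.
\end{equation}

\begin{lem}\label{run}
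There is an absolute constant $c_0$ such that:
\begin{enumerate}
\item $|d(o,C_F)-a(F)|\le c_0$;
\item $d(\xi(t),C_F)\le c_0$ for every $t$ in the run of $\xi$ along $F$;
\item if $d(\xi(t),C_F)\le R$, then $a(F)\le t+R+c_0$ and $b(\xi,F)\ge t-R-c_0$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from (G2). For (2), choose $\eta,\eta'\in F$ with $(\xi|\eta)\ge t$ and $(\eta|\eta')\le a(F)+\log2$, and apply (G2). In (3), the first inequality follows from (1). For the second, (G2) shows that $\xi(t)$ is within $R+O(1)$ of a ray $[o,\eta)$ with $\eta\in F$. Hence $(\xi|\eta)\ge t-R-O(1)$.
\end{proof}

For $A\subset\Gamma$, write $A[T]=\{g\in A\colon T\le|g|<T+1\}$. A compact set $Z$ is \emph{$\kappa$-regular} if $\cH^\kappa(Z\cap B(z,r))\asymp r^\kappa$ for $z\in Z$ and $0<r\le1$. We quote two results.

\begin{lem}[\cite{Co}]\label{coor}
If $G$ is convex cocompact with critical exponent $\kappa$, then its limit set is $\kappa$-regular, $\#G[T]\ll e^{\kappa T}$, and $\sum_{g\in G}e^{-\kappa|g|}=\infty$.
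\end{lem}

The same conclusions are classical for lattices of $\mathbb H^n$, with $\kappa=n-1$.

\begin{lem}[\cite{DOP}]\label{gap}
Let $G$ be a subgroup of a non-elementary discrete group $G'$, with a strictly smaller limit set. If the Poincar\'e series of $G$ diverges at its critical exponent, then this exponent is smaller than that of $G'$.
\end{lem}

In particular $\delta_1<\delta$.

\subsection{Properties of target families}
In case (A), choose $R_0$ so that every point within $c_0$ of some $C_F$ is within $R_0$ of $\Gamma o$. Call a time $t$ \emph{thick} for $\xi\in\Lambda$ if $d(\xi(t),\Gamma o)\le R_0$. All times in a run are then thick.

In case (B), take an invariant family of open horoballs with disjoint closures, centred at the parabolic points \cite{Bow}. It has finitely many orbits. Each $C_F$ consists of a $\Gamma_F$-cocompact part and of parts lying in horoballs centred on $F$. After shrinking the horoballs, we may therefore assume that they miss $o$ and that
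\begin{equation}\label{H}
\text{if $C_F$ passes within $c_0+1$ of a horoball, then $F$ contains its centre.}
\end{equation}
Call $t$ \emph{thick} for $\xi\in\Lambda$ if $\xi(t)$ is in no horoball. By geometric finiteness, $d(\xi(t),\Gamma o)\le R_0$ at thick times, for some constant $R_0$. The maximal intervals of non-thick times are the \emph{excursions}. By \eqref{H}, a point of $\Lambda^*$ with runs ending arbitrarily late has only bounded excursions. In case (A) we use no horoballs or excursions.

In both cases, $\Gamma_F$ acts cocompactly on the part of $C_F$ within any given distance of $\Gamma o$. Hence the sets $C_F$, $F\in\F$, form a locally finite family. So do the horoballs.

For $R>0$, let $\Gamma_1(R)$ be the set of $g\in\Gamma$ such that both $o$ and $go$ are within $R$ of one set $C_F$. Define $\Gamma_2(R)$ by requiring this for two distinct members of $\F$, and $\Gamma_c(R)$ by requiring it for one horoball.

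\begin{lem}\label{count}
For every $R$ the following hold.
\begin{enumerate}
\item $\#\Gamma_1(R)[T]\ll e^{\delta_1T}$. In case {\rm(B)}, $\#\Gamma_c(R)[T]\ll e^{nT/2}\le e^{\delta_1T}$.
\item If the members of $\F$ are pairwise disjoint, then $\Gamma_2(R)$ is finite.
\item In case {\rm(A)}, two distinct members which meet must cross, and their intersection is regular. If there are such members, then $\delta_2$ is attained, $\delta_2<\delta_1$, and $\#\Gamma_2(R)[T]\ll e^{\delta_2T}$.
\item In case {\rm(B)}, $\#\Gamma_2(R)[T]\ll e^{(n-2)T}+e^{nT/2}$.
\end{enumerate}
\end{lem}

\begin{proof}
If $o$ and $go$ are within $R$ of $C_F$, then $F$ and $g^{-1}F$ lie in a fixed finite set. So $\Gamma_1(R)$ is a finite union of cosets of groups $\Gamma_F$. Likewise $\Gamma_c(R)$ is a finite union of cosets of stabilizers of horoballs, and $\Gamma_2(R)$ is a finite union of cosets of groups $G=\Gamma_F\cap\Gamma_{F'}$ with $F\ne F'$.

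A discrete group preserving a horosphere of $\mathbb H^{n+1}$ has $O(e^{nT/2})$ elements with $|g|\le T+1$, by Euclidean volume comparison. This gives (1). The limit set of $G$ lies in $F\cap F'$, which gives (2). In case (B), $G$ is finite, preserves a horosphere, or preserves a totally geodesic subspace of dimension $n-1$. This gives (4).

In case (A), let $Y$ be the set of points within $c_0$ of both $C_F$ and $C_{F'}$. Each point of $Y$ is within $R_0$ of some $go$, and the pair $g^{-1}(F,F')$ then lies in a fixed finite set. Thus $G$ acts cocompactly on $Y$, and there are finitely many orbits of pairs with $Y\neq\emptyset$. The ray to any $\xi\in F\cap F'$ eventually stays in $Y$, so $\xi$ is a conical limit point of $G$. Consequently a nonempty $F\cap F'$ has at least two points and is the limit set of the convex cocompact group $G$ (compare \cite{SS}). It is a proper subset of $F$ or of $F'$. Lemmas \ref{coor} and \ref{gap} now give (3).
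\end{proof}

We say that $g\in\Gamma$ \emph{marks} the thick time $t$ if $d(\xi(t),go)\le R_0$. If $g,g'$ mark $t\le t'$, we call $g^{-1}g'$ the \emph{increment} over $[t,t']$. It satisfies $|g^{-1}g'|=t'-t+O(1)$. With $R=R_0+c_0$, the increment lies in $\Gamma_1(R)$ if $[t,t']$ is contained in a run, in $\Gamma_2(R)$ if it is contained in the runs along two distinct members, and in $\Gamma_c(R)$ if $(t,t')$ is an excursion.

\begin{lem}\label{spheres}
Assume {\rm(B)}.
\begin{enumerate}
\item For a parabolic point $p$, there are $O_p(e^T)$ members $F'\ni p$ with $d(o,C_{F'})\le T$.
\item For each $F\in\F$ there is $M$ with the following property. Let $F'\in\F\setminus\{F\}$ have diameter $r$, let $0<\eta\le r/M$, and let $Y$ be the set of points within $\eta$ of both $F$ and $F'$. If $F,F'$ are disjoint, then $Y=\emptyset$. If they cross, $Y$ is covered by $M(r/\eta)^{n-2}$ balls of radius $\eta$. If they are tangent, then $\diam Y\le M\sqrt{r\eta}$.
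\end{enumerate}
\end{lem}

\begin{proof}
(1) Suppose $p\in F'$. Since $p$ is not conical, it is a cusp of the lattice $\Gamma_{F'}$. Lattices have finitely many cusps, so the members through $p$ form finitely many orbits under the stabilizer $\Gamma_p$. Put $p=\infty$ in the upper half-space. The group $\Gamma_p$ has rank at least $n-1$, so by Bieberbach's theorem its translations have finite index in it. By local finiteness, the members through $p$ form finitely many arithmetic progressions of parallel Euclidean hyperplanes, some possibly reduced to one term. Those with $d(o,C_{F'})\le T$ meet a Euclidean ball of radius $O(e^T)$ about a fixed point, and (1) follows.

(2) Let $\iota$ be the absolute cosine of the angle between $C_F$ and $C_{F'}$ if they meet, and the hyperbolic cosine of their distance otherwise. Suppose that some $z\in C_F$ is within distance $1$ of $C_{F'}$. If $z$ is in no horoball, then $(F,F')$ lies in one of finitely many $\Gamma$-orbits. If $z$ is in a horoball, then both spheres contain its centre by \eqref{H}, and $\iota$ takes finitely many values by the proof of (1). Hence always $\iota=1$ or $|\iota-1|\ge c$, for some $c>0$.

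Fix two points of $F$. A sufficiently small $F'$ is far from one of them, and stereographic projection from that point is uniformly bi-Lipschitz near $F'$. It maps $F$ to a hyperplane, and $F'$ to a sphere of radius $r'\asymp r$ whose centre is at distance $\iota r'$ from that hyperplane. If $\iota\ge1+c$, the two are at distance at least $cr'$. If $\iota\le1-c$, then $Y$ is within $O(\eta)$ of their intersection. If $\iota=1$, then $Y$ is within $O(\sqrt{r\eta})$ of the point of contact. Only finitely many $F'$ are not small, and for each of them the assertion is elementary.
\end{proof}

\section{Proofs of Theorems \ref{T1}--\ref{T3}: Upper bound}

\subsection{Density of the runs}
In this subsection $\xi\in\Lambda^*$ has runs ending arbitrarily late. This holds if $\hat\nu(\xi)>0$ or if $\xi$ is singular. Let $E_L(\xi)$ be the union of its runs and excursions of length at least $L$. For $E\subset[0,\infty)$, write $\overline d(E)=\limsup_{t\to\infty}|E\cap[0,t]|/t$.

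\begin{lem}\label{density}
Let $0\le\sigma\le1$ and $\eps>0$, and let $L$ be large. Then there are
$$O\big(e^{(\delta-(\delta-\delta_1)\sigma+\eps)T}\big)$$
elements $g\in\Gamma$ which mark, for some $\xi$, a thick time $t\in[T,T+1)$ with $|E_L(\xi)\cap[0,t]|\ge\sigma t$.
\end{lem}

\begin{proof}
Cover $E_L(\xi)\cap[0,t]$ by a minimal family of runs and excursions of length at least $L$. No point lies in three of them, so there are at most $2t/L+2$. Cut $[0,t]$ at their thick endpoints, and at both ends of every excursion containing a non-thick endpoint. This gives $k\le8t/L+9$ intervals with thick ends. Each of them is the closure of an excursion, or lies in a run, or has interior disjoint from $E_L(\xi)$. Call the first two kinds \emph{short of choices}. Their total length is at least $\sigma t$.

Write $g$ as the product of the $k$ increments. By Lemma \ref{count}(1), an interval of length $\ell$ admits at most $Me^{\delta_1\ell}$ increments if it is short of choices, and at most $Me^{(\delta+\eps/2)\ell}$ otherwise. Here $M$ does not depend on $L$. Given the kinds of the intervals and the integer parts of their lengths, there are therefore at most $M^ke^{(\delta-(\delta-\delta_1)\sigma+\eps/2)(T+1)}$ products. These data can be chosen in at most $2^k\binom{\lceil T\rceil+k+1}{k}$ ways. For large $L$, the sum of $(2M)^k\binom{\lceil T\rceil+k+1}{k}$ over $k\le8(T+1)/L+9$ is $O(e^{\eps T/2})$.
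\end{proof}

\begin{lem}\label{densitydim}
For $0<\sigma\le1$, the points with $\overline d(E_L(\xi))\ge\sigma$ for all $L$ form a set of dimension at most $\delta-(\delta-\delta_1)\sigma$.
\end{lem}

\begin{proof}
The ratio $|E_L\cap[0,t]|/t$ is non-decreasing on $E_L$ and non-increasing off it. So its upper limit is approached at times in the closure of $E_L$. In case (A) these times are thick. In case (B), move a non-thick time to the end of its excursion. This does not decrease the ratio if the excursion has length at least $L$, and changes it by $o(1)$ otherwise. Thus the ratio exceeds $\sigma-\eps$ at arbitrarily large thick times. Cover by the shadows of the elements counted in Lemma \ref{density}, and let $\eps\to0$.
\end{proof}

The next lemma is the optimization of \cite{BL}, in a form that allows runs to overlap.

\begin{lem}\label{intervals}
If $0<w\le1$ and $\hat\nu(\xi)\ge w$, then $\overline d(E_L(\xi))\ge4w/(1+w)^2$ for every $L$.
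\end{lem}

\begin{proof}
By continuity in $w$, we may assume that $\ell(t)\ge wt$ for large $t$. We may also assume that $\overline d(E_L)<1$, so that the components of $E_L$ are bounded. List in order the components that are longer than all earlier ones, with left ends $a_k$ and lengths $\ell_k$. Letting $t$ increase to $a_{k+1}$ gives $\ell_k\ge wa_{k+1}$ for large $k$.

Let $\overline d(E_L)<\sigma<1$, and put $x_k=(\ell_1+\cdots+\ell_k)/\ell_k\ge1$. For large $k$,
$$x_{k-1}\ell_{k-1}+\ell_k\le\sigma(a_k+\ell_k)\le\sigma\ell_{k-1}/w+\sigma\ell_k .$$
Since $x_k-1=x_{k-1}\ell_{k-1}/\ell_k$, it follows that $x_{k-1}<\sigma/w$ and
$$(x_k-1)(\sigma/w-x_{k-1})\ge(1-\sigma)x_{k-1}.$$
Hence $x=\liminf x_k$ satisfies $(x-1)(\sigma/w-x)\ge(1-\sigma)x$, that is, $wx^2-\sigma(1+w)x+\sigma\le0$. The discriminant is nonnegative, so $\sigma\ge4w/(1+w)^2$.
\end{proof}

Lemmas \ref{densitydim} and \ref{intervals} give the upper bound in Theorem \ref{T1} for $w\le1$. If $\xi$ is singular, then every $E_L(\xi)$ contains a half-line. So the singular points have dimension at most $\delta_1$.

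\subsection{Overlapping runs}
Let $\psi$ be admissible, and put $\psi_j=\psi(e^j)$ and $\Psi_j=-\log\psi_j$. Then $\Psi_j-j$ is non-decreasing and tends to infinity. For $\xi\in\cS(\psi)$ and each large integer $j$, choose $F_j\in\F$ whose run contains $[j,\Psi_j]$. Call $j$ a \emph{switch} if $F_j\ne F_{j+1}$. Since $\xi\in\Lambda^*$, there are infinitely many switches. At a switch, the runs along two distinct members contain $[j+1,\Psi_j]$.

Suppose the members of $\F$ are pairwise disjoint. Then these intervals consist of thick times, by \eqref{H} in case (B), and their increments are unbounded. This contradicts Lemma \ref{count}(2), and proves the first assertion of Theorem \ref{T2}. For the rest of this section we assume that some members meet.

For a large integer $j_0$, let $\cS_{j_0}$ be the set of $\xi\in\cS(\psi)$ for which $F_j$ exists for all $j\ge j_0$ and $[j_0,j_0+1)$ contains a thick time. These sets cover $\cS(\psi)$, so we fix one of them. Let $P(T)$ be the number of $g\in\Gamma$ which mark a thick time in $[T,T+1)$ for some $\xi\in\cS_{j_0}$.

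\begin{lem}\label{history}
We have $P(T)\ll_\eps e^{(\delta_1+\eps)T}$ for every $\eps>0$. If $\lambda>1$, and $n\ge3$ in case {\rm(B)}, then $P(T)\ll e^{\delta_1T}$.
\end{lem}

\begin{proof}
For each $L$, the sets $E_L(\xi)$ with $\xi\in\cS_{j_0}$ contain a common half-line. So the first bound follows from Lemma \ref{density}.

For the second, fix $1<\omega<\lambda$. We may assume that $\Psi_j\ge\omega j\ge j+3$ for $j\ge j_0$. Fix $\delta'<\delta_1$ which exceeds $\delta_2$ in case (A), and exceeds $\max\{n-2,n/2\}$ in case (B). Put $c=\delta_1-\delta'$.

Start from a thick time $u_0\in[j_0,j_0+1)$. Given $u_{i-1}$, let $j$ be the first switch with $j\ge\lfloor u_{i-1}\rfloor$. Let $v_i$ be the last thick time in $[u_{i-1},j+1]$, and let $u_i$ be the first thick time in $[\Psi_j,\infty)$. Then $[u_{i-1},v_i]$ lies in the run along $F_j$, and
\begin{equation}\label{long}
u_i-v_i\ge\max\{2,\ (\omega-1)v_i-\omega\}.
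\end{equation}
All thick times in $(v_i,u_i)$ belong to $[j+1,\Psi_j]$. So for a thick $u\in[v_i,u_i]$, the interval $[v_i,u]$ consists of at most two excursions and one interval lying in two runs. By Lemma \ref{count}, such intervals of length $\ell+O(1)$ admit $O(e^{\delta'\ell})$ increments in all.

Now fix the integer parts of the times $u_i,v_i$ which precede the marked time. The number of possible $g$ is then $O(e^{\delta_1T})$, multiplied by $Me^{-c(\lfloor u_i\rfloor-\lfloor v_i\rfloor)}$ for each complete interval $[v_i,u_i]$. There is one more factor $e^{-c(T-\lfloor v_k\rfloor)}$ if the marked time lies in $[v_k,u_k)$, and its sum over $\lfloor v_k\rfloor$ is bounded. By \eqref{long}, summing a complete factor over $\lfloor u_i\rfloor$ gives at most $M'e^{-c(\omega-1)\lfloor v_i\rfloor}$. The integers $\lfloor v_i\rfloor$ are distinct. Therefore
\[P(T)\ll e^{\delta_1T}\prod_{v\ge0}\big(1+M'e^{-c(\omega-1)v}\big)\ll e^{\delta_1T}.\qedhere\]
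\end{proof}

\begin{lem}\label{cover}
Let $\eps>0$. There are families $\mathcal Y_k$ of $O(e^{(\delta_1+\eps)k})$ sets such that each $\xi\in\cS_{j_0}$ lies in a member of $\mathcal Y_k$ for infinitely many $k$. Each $Y\in\mathcal Y_k$ is of one of two kinds:
\begin{enumerate}
\item[(i)] it is covered by $O\big((e^k\psi_k)^{-\delta_2}\big)$ sets of diameter $O(\psi_k)$;
\item[(ii)] it has diameter $O\big(\sqrt{e^{-k}\psi_k}\big)$.
\end{enumerate}
Kind {\rm(i)} occurs only if some members cross, and kind {\rm(ii)} only if some are tangent. If $\lambda>1$ and $\F$ is as in Theorem \ref{T3}, we may take $\eps=0$ and all sets of kind {\rm(i)}.
\end{lem}

\begin{proof}
\underline{\textsc{Case} (A).} Group the points having a switch at $k$ according to the element which marks $k+1$. There are at most $P(k+1)$ groups. By Lemma \ref{count}(3), there are $O(e^{\delta_2(\Psi_k-k)})$ increments over $[k+1,\Psi_k]$. Each gives a shadow of diameter $O(\psi_k)$.

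\smallskip
\underline{\textsc{Case} (B).} Let $u$ be an arbitrarily large thick time, and let $j$ be the first switch with $j\ge\lfloor u\rfloor$. Put $F=F_j$, $F'=F_{j+1}$ and $a=\max\{u,a(F')\}\le j+1$. Let $g$ mark the last thick time $v$ in $[u,a]$.

Since $v$ is in the run along $F$, the sphere $g^{-1}F$ belongs to a fixed finite set. If $v=a$, so does $g^{-1}F'$. If $v<a$, then $a=a(F')$, and $\xi(a)$ lies in a horoball entered at time $v$. By \eqref{H}, $F'$ contains its centre, whose image under $g^{-1}$ lies in a fixed finite set. Also $d(go,C_{F'})=a-v+O(1)$, by Lemma \ref{run}(1) and (2). In both cases $\diam(g^{-1}F')\asymp e^{v-a}$, and Lemma \ref{spheres}(1) leaves $O(e^{a-v})$ choices for $(F,F')$.

Put $k=\lfloor a\rfloor-1\le j$. For given $k$, group the points $\xi$ according to $(g,F,F')$. The number of groups is
$$\ll\sum_{0\le T\le k+1}P(T)e^{k-T}.$$
By Lemma \ref{history}, this is $O(e^{(\delta_1+\eps)k})$ since $\delta_1\ge1$. When $\lambda>1$ and $n\ge3$ it is $O(e^{\delta_1k})$, since then $\delta_1\ge2$.

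Each point of a group is within $\psi_k$ of both $F$ and $F'$, and its $\psi_k$-neighbourhood lies in a shadow of $g$ of bounded radius. Apply $g^{-1}$, use Lemma \ref{spheres}(2) with $r\asymp e^{v-k}$ and $\eta\asymp e^v\psi_k$, and return by (G3). The group is of kind (i) if $F,F'$ cross, and of kind (ii) if they are tangent. A group of kind (ii) lies within $\psi_k$ of the sphere $F$. It is therefore covered by $O((e^k\psi_k)^{-(n-1)/2})$ balls of radius $\psi_k$, and $(n-1)/2\le n-2$ for $n\ge3$.
\end{proof}

If $s>\Delta(\lambda)$ and $\eps$ is small, then whichever of the series
$$\sum_ke^{(\delta_1-\delta_2+\eps)k}\psi_k^{s-\delta_2},\qquad\sum_ke^{(\delta_1+\eps)k}(e^{-k}\psi_k)^{s/2}$$
are needed in Lemma \ref{cover} converge. Hence $\dim_H\cS(\psi)\le\Delta(\lambda)$. Since $\{\hat\nu\ge w\}\subset\cS(N^{-w'})$ for $1<w'<w$, this also gives the upper bound, and the assertion of emptiness, in Theorem \ref{T1} for $w>1$.

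In Theorem \ref{T3}, the function $\psi^{-\delta_2}f(\psi)$ is non-increasing. By condensation, the series there converges if and only if
\begin{equation}\label{series}
\sum_ke^{(\delta_1-\delta_2)k}\psi_k^{-\delta_2}f(\psi_k)<\infty .
\end{equation}
Suppose that it converges. Since $f(r)\gg r^{s_2}$ for small $r$, we get $\lambda\ge(\delta_1-\delta_2)/(s_2-\delta_2)>1$. Also $f(Mr)\le M^{s_2}f(r)$ for $M\ge1$. The last assertion of Lemma \ref{cover} now gives $\cH^f(\cS(\psi))=0$.

\section{Proofs of Theorems \ref{T2} and \ref{T3}: Lower bound}\label{lower}

Let $\psi$ be admissible and put $r_j=e^{-j}$. Fix either a crossing pair whose intersection has dimension $\delta_2$, or a tangent pair. Set
$$(\kappa,\phi_j)=(\delta_2,\psi_j)\quad\text{or}\quad(\kappa,\phi_j)=\big(0,\sqrt{r_j\psi_j}\,\big),$$
respectively. The intersection of the pair is $\kappa$-regular, and $\kappa<\delta_1$. Moreover $\phi_j/r_j\to0$ and $\phi_{j+1}\le\phi_j/e$. Put
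$$\Phi_j(r)=r_j^{\delta_1-\kappa}\,r^\kappa\min\{1,r/\phi_j\}^{\delta_1-\kappa}.$$
Let $\F^*$ be the union of the orbits of the two members of the pair, and let $m_F$ be the restriction of $\cH^{\delta_1}$ to $F$. A \emph{piece} is a pair $(F,\mu)$, where $F\in\F^*$ and $\mu$ is a measure bounded by a constant multiple of $m_F$.

\subsection{Changing the target}

\begin{lem}\label{move}
Let $(F,\mu)$ be a piece and let $\eps>0$. There is $M$ such that, for every large $j$, there are finitely many disjoint Borel sets $D_i\subset F$ and pieces $(F_i,\nu_i)$ satisfying:
\begin{enumerate}
\item $\mu(F\setminus\bigcup D_i)\le\eps$, $\nu_i$ has mass $\mu(D_i)$, and $\diam(D_i\cup\supp\nu_i)\le Mr_j$;
\item $F_i\ne F$, $h(F_i)\le e^j$, and $h(F)\rho(\xi,F)<\psi_j$ for $\xi\in\supp\nu_i$;
\item $\sum_i\nu_i(B(\xi,r))\le M\Phi_j(r)$ for all $\xi$ and all $r\le r_j$.
\end{enumerate}
\end{lem}

\begin{proof}
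Constants here may depend on the piece and on $\eps$, but not on $j$. Choose $F'$ such that $\{F,F'\}$ is a translate of our pair, and let $z\in Z=F\cap F'$. Since $\delta_1>0$, there is $\gamma\in\Gamma_F$ with $\gamma z\ne z$. Take a closed ball $B$ of centre $z$ and radius $2r_*$ with $B\cap\gamma B=\emptyset$.

There is $R$ such that, for all large $t$, the set $K_t=\{x\in F\colon d(x(t),\Gamma_Fo)\le R\}$ satisfies $\mu(F\setminus K_t)\le\eps$. In case (A) we can take $K_t=F$. In case (B) this follows from the equidistribution of large spheres in the finite volume quotient $\Gamma_F\backslash C_F$ \cite{EM}.

Put $t=j-c_1$, where $c_1$ is chosen below. Let $\{x_i\}$ be a maximal $r_j$-separated subset of $K_t$, and partition $K_t$ into Borel sets $D_i\subset B(x_i,r_j)$. Then $\mu(D_i)\ll r_j^{\delta_1}$. Choose $g_i\in\Gamma_F$ with $d(g_io,x_i(t))\le R$. By (G1), after replacing $g_i$ by $g_i\gamma$ if necessary, $(g_i^{-1}o|\cdot)$ is bounded on $B$. By (G3),
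\begin{equation}\label{similar}
\rho(g_i\eta,g_i\eta')\asymp e^{-t}\rho(\eta,\eta'),\qquad\rho(g_i\eta,x_i)\ll e^{-t}\qquad(\eta,\eta'\in B).
\end{equation}
Put $F_i=g_iF'\ne F$. Then $\diam F_i\gg e^{-t}$, with a constant independent of $c_1$. Fix $c_1$ so that $h(F_i)\le e^j$.

For a small $c_2>0$, put $\tau=c_2\phi_j/r_j$ and
$$W=\{\eta\in F'\colon\rho(\eta,Z\cap B(z,r_*))\le\tau\}.$$
For large $j$ we have $W\subset B$. The regularity of $Z$ and $F'$ gives
\begin{equation}\label{tube}
m_{F'}(W)\gg\tau^{\delta_1-\kappa},\qquad m_{F'}(W\cap B(\eta,r))\ll r^\kappa\min\{r,\tau\}^{\delta_1-\kappa}.
\end{equation}
Let $\nu_i$ be the image of $m_{F'}|_W$ under $g_i$, scaled to have mass $\mu(D_i)$. As $g_i$ is bi-Lipschitz, $(F_i,\nu_i)$ is a piece. Property (1) follows from \eqref{similar}.

Each point of $W$ is within $\tau$ of $F\cap B$, and within $O(\tau^2)$ in the tangent case. Since $g_iF=F$, in both cases $\supp\nu_i$ is within $O(c_2\psi_j)$ of $F$. Fixing $c_2$ small gives (2).

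By \eqref{similar} and \eqref{tube},
$$\nu_i(B(\xi,r))\ll r_j^{\delta_1}(r/r_j)^\kappa\min\{1,r/\phi_j\}^{\delta_1-\kappa}=\Phi_j(r).$$
The $x_i$ are $r_j$-separated points of the regular set $F$. So a ball of radius at most $r_j$ meets $O(1)$ of the supports, and (3) follows.
\end{proof}

\subsection{Supporting measure}

\begin{lem}\label{iterate}
Let $f>0$ be non-decreasing, with $f(r)/r^{\delta_1}$ non-increasing and tending to infinity as $r\to0$. Suppose that for all $\eta>0$ and $J$ there is a finitely supported probability vector $(p_j)_{j\ge J}$ with
\begin{equation}\label{mix}
\sum_jp_j\Phi_j(r)\le\eta f(r)\qquad(0<r\le1).
\end{equation}
Then $\cH^f(\U(\psi))=\infty$.
\end{lem}

\begin{proof}
Enumerate $\F$ as $E_1,E_2,\ldots$. We construct a tree of pieces $(F,\mu)$ with finite generations, attaching to each piece an open set $O\supset\supp\mu$. Write $\mu_k$ for the sum of the measures in generation $k$. Generation $0$ is one piece of mass $1$, with $O=\partial X$. Put $\varrho_{-1}=1/3$.

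\smallskip
\noindent Step I: the next generation. Apply Lemma \ref{move} to all pieces of generation $k$, with a common $M$ and a total loss of mass at most $2^{-k-3}$. For large $j$, let $\nu^{(j)}$ be the sum of all the resulting measures. Using (1) for $r\ge r_j$ and (3) for $r\le r_j$, we find $A$, independent of $j$, such that
$$\nu^{(j)}(B(\xi,r))\le Ar^{\delta_1}+A\Phi_j(r)\qquad\text{for all }\xi,r.$$
Choose $\varrho_k\le\varrho_{k-1}/2$ with $Ar^{\delta_1}\le2^{-k}f(r)$ for $r\le3\varrho_k$. Choose $J$ so that Lemma \ref{move} applies for $j\ge J$ and $J$ exceeds all indices used earlier. We also require $Mr_J$ to be less than $\varrho_k$, and less than the distance from $\supp\mu$ to $\partial X\setminus O$ for each piece of generation $k$. Take $(p_j)$ as in \eqref{mix}, with $\eta=2^{-k}/A$.

The children of $(F,\mu)$ are the nonzero pieces $(F_i,p_j\nu_i)$, over all $j$ and $i$. Their supports lie in $O$. Each $E_l\ne F_i$ is $m_{F_i}$-null. So we can restrict each child to a compact set disjoint from those of $E_1,\ldots,E_k$ that differ from $F_i$, losing at most $2^{-k-3}$ of mass in total. Attach to the child a neighbourhood $O'$ of its support whose closure lies in $O$, misses the same sets $E_l$, and satisfies $h(F)\rho(\cdot,F)<\psi_j$. By construction,
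\begin{align}
\mu_{k+1}(B(\xi,r))&\le2^{1-k}f(r)&&(r\le3\varrho_k),\label{small}\\
\mu_{k+1}(B(\xi,r))&\le\mu_k(B(\xi,r+\varrho_k))&&(r>0).\label{near}
\end{align}

\noindent Step II: the measure of a ball. Let $\mu_\infty$ be a weak limit point of $(\mu_k)$. Its mass is at least $1/2$. For an open ball with $\varrho_{k+1}\le r<\varrho_k$, \eqref{near} and \eqref{small} give
$$\mu_\infty(B(\xi,r))\le\mu_{k+1}(B(\xi,3r))\le2^{1-k}3^{\delta_1}f(r).$$
By the mass distribution principle \cite{Fa}, $\cH^f(\supp\mu_\infty)=\infty$.

\smallskip
\noindent Step III: the support. Let $\xi\in\supp\mu_\infty$. By K\"onig's lemma, $\xi$ lies in all the sets $\overline O$ along some branch of the tree. This gives members $F^{(k)}$ and integers $j_0<j_1<\cdots$ with
$$h(F^{(k)})\rho(\xi,F^{(k)})<\psi(e^{j_k}),\qquad h(F^{(k+1)})\le e^{j_k}.$$
So $F^{(k)}$ satisfies the inequalities defining $\U(\psi)$ for all $N\in[e^{j_{k-1}},e^{j_k}]$. For each $l$, one of the distinct members $F^{(l+1)},F^{(l+2)}$ differs from $E_l$, and hence $\xi\notin E_l$. Thus $\xi\in\U(\psi)$.
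\end{proof}

\subsection{Completion of the proofs}
For $f(r)=r^\kappa$, condition \eqref{mix} holds with a single large $j$. Hence $\cH^\kappa(\U(\psi))=\infty$. In particular $\U(\psi)$ is infinite, and the lower bound in Theorem \ref{T2} holds when $\lambda=\infty$.

Next, let $f(r)/r^{s_1}$ be non-decreasing and $f(r)/r^{s_2}$ non-increasing, where $\kappa<s_1\le s_2<\delta_1$. Put $u_j=r_j^{\kappa-\delta_1}\phi_j^{-\kappa}f(\phi_j)$. Then
$$u_j\Phi_j(r)\le\begin{cases}f(r)(\phi_j/r)^{s_1-\kappa},&\text{if }\phi_j\le r;\\ f(r)(r/\phi_j)^{\delta_1-s_2},&\text{if }\phi_j>r.\end{cases}$$
Since $\phi_{j+1}\le\phi_j/e$, we get $\sum_ju_j\Phi_j(r)\ll f(r)$. If $\sum u_j$ diverges, take $p_j$ proportional to $u_j$ on a long interval $[J,J']$. Then \eqref{mix} holds. Therefore
\begin{equation}\label{div}
\sum_ju_j=\infty\quad\Longrightarrow\quad\cH^f(\U(\psi))=\infty.
\end{equation}
For the crossing pair, $\sum u_j$ is the series in \eqref{series}. This completes the proof of Theorem \ref{T3}.

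Finally, let $\lambda<\infty$ and $f(r)=r^s$, where $s$ lies strictly between $\kappa$ and the number in \eqref{two} belonging to our pair, with $w=\lambda$. Then $u_j\ge1$ for infinitely many $j$. So \eqref{div} gives $\dim_H\U(\psi)\ge\Delta(\lambda)$. Taking an admissible $\psi$ with $\lambda=1$ shows that the singular points have dimension at least $\delta_1$. This proves Theorem \ref{T2}.

\section{Proof of Theorem \ref{T1}: Lower bound}

By the upper bounds, $\{\hat\nu>w\}$ is empty or a countable union of sets of dimension less than $\Delta(w)$. Suppose $w>1$ and some members meet. Apply \eqref{div} to $\psi(N)=N^{-w}$, $f(r)=r^{\Delta(w)}$, and the pair giving the larger number in \eqref{two}. Then $u_j=1$, so $\{\hat\nu=w\}$ has infinite $\Delta(w)$-dimensional measure.

From now on let $0<w\le1$. It suffices to construct a probability measure on $\{\hat\nu\ge w\}$ whose lower local dimension is at least $\Delta(w)$ on its support. Fix $F\in\F$ and put $H=\Gamma_F$.

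\begin{lem}\label{steps}
There is $c$ with the following property. Let $G\in\{\Gamma,H\}$ have critical exponent $\delta_G$, and let $K,R,\eps>0$. Then there are arbitrarily large $L$ such that, for every $z\in X$, some $A\subset G$ satisfies $\#A\ge e^{(\delta_G-\eps)L}$ and
$$\big||x|-L\big|\le c,\qquad(z|xo)\le c,\qquad d(xo,x'o)\ge K\qquad(x\in A,\ x'\in A\setminus\{x\}).$$
If $G=\Gamma$, we may also require $A\cap\Gamma_1(R)=\emptyset$.
\end{lem}

\begin{proof}
If $G$ has two limit points, take a loxodromic $x\in G$ and $L=|x^l|$ with $l$ large. By (G1), one of $\{x^l\}$ and $\{x^{-l}\}$ works.

Otherwise, cover the limit set of $G$ by finitely many open sets $V\subset X\cup\partial X$, each with an element $\gamma_V\in G$ such that $\overline V\cap\gamma_V\overline V=\emptyset$. They contain all but finitely many points of $Go$. For arbitrarily large $L$ we have $\#G[L]\ge e^{(\delta_G-\eps/2)L}$. A subset $A_0\subset G[L]$ of fixed positive proportion has $K$-separated orbit points in a single $V$. By (G1), one of $A_0$ and $\gamma_VA_0$ works. For $G=\Gamma$ we may assume $\eps<\delta-\delta_1$. Removing $\Gamma_1(R)$ then costs a negligible proportion, by Lemma \ref{count}(1).
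\end{proof}

\subsection{The construction}
Let $E=\bigcup_{k\ge2}[a_k,b_k]$, where
$$a_k=\Big(\frac2{1-w}\Big)^k,\quad b_k=\frac{1+w}{1-w}\,a_k\qquad\text{if }w<1,$$
and $a_k=k!+(k-1)!$, $b_k=(k+1)!$ if $w=1$. Direct calculation gives
\begin{equation}\label{E}
\frac{b_k-a_k}{a_{k+1}}\to w,\qquad\frac{a_{k+1}-b_k}{\sqrt{a_{k+1}}}\to\infty,\qquad\overline d(E)=\frac{4w}{(1+w)^2}.
\end{equation}

Let $c',L_0$ be given by (G4) for the constant $c$ of Lemma \ref{steps}. Put $R=c_0+c'$, and let $K$ be large in terms of $c$ and $c'$. For each $G\in\{\Gamma,H\}$, choose pairs $(L_j^G,\eps_j^G)$, $j\ge1$, as in Lemma \ref{steps}, with $L_j^G\ge L_0+c+1$, $L_j^G\to\infty$ and $\eps_j^G\to0$. By repeating terms, we arrange that $L_j^G=O(\sqrt j)$.

Start with $T_0=0$. Let $G_j=H$ if $T_{j-1}\in E$, and $G_j=\Gamma$ otherwise. Put $L_j=L_j^{G_j}$ and $T_j=T_{j-1}+L_j$. Let $x_0$ be the identity. For $j\ge1$, choose $x_j$ uniformly at random in the set given by Lemma \ref{steps} for $G_j$, $L_j$ and $z=x_{j-1}^{-1}o$. Put $g_j=x_0x_1\cdots x_j$. By (G4), $g_jo$ tends to a point $\xi\in\Lambda$, and
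$$d\big(g_jo,\xi(|g_j|)\big)\le c',\qquad|g_j|=T_j+O(j)=(1+o(1))T_j .$$
Let $\mu$ be the law of $\xi$. Its support consists of the points so constructed.

\subsection{The exponent of $\xi$}
If $\xi$ belonged to a member of $\F$, then Lemma \ref{run}(2) would give $x_j\in\Gamma_1(R)$ for all large $j$. But $G_j=\Gamma$ infinitely often, by \eqref{E}. So $\xi\in\Lambda^*$.

Let $i<l\le j$ be the indices with $T_{l-1}\in[a_k,b_k]$. Then $g_j\in g_iH$, so $g_io$ and $g_jo$ are at bounded distance from $C_{g_iF}$. By Lemma \ref{run}(3), the run of $\xi$ along $g_iF$ starts before $(1+o(1))a_k$ and ends after $(1-o(1))b_k$. Now \eqref{nu} and \eqref{E} give $\hat\nu(\xi)\ge w$.

\subsection{H\"older exponent of $\mu$}
Suppose that the sequences defining $\xi$ and $\xi'$ first differ at step $j$, and put $t_j=|g_{j-1}|+L_j$. Then $d(\xi(t_j),\xi'(t_j))\ge K-2c-4c'$. By (G2) and the choice of $K$, we have $\rho(\xi,\xi')>e^{-t_j}$. The $t_j$ increase if $L_0$ is large, as we may assume. Consequently
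$$-\log\mu\big(B(\xi,e^{-t_j})\big)\ge\sum_{i\le j}(\delta_{G_i}-\eps_i^{G_i})L_i
=\delta T_j-(\delta-\delta_1)|E\cap[0,T_j]|+o(T_j).$$
Here we used that $[0,T_j]$ contains $O(\log T_j)$ endpoints of $E$, and that the steps have length $O(\sqrt{T_j})$. Since $t_j\sim T_j\sim T_{j+1}$,
$$\liminf_{r\to0}\frac{\log\mu(B(\xi,r))}{\log r}\ge\delta-(\delta-\delta_1)\frac{4w}{(1+w)^2}=\Delta(w).$$
This completes the proof of Theorem \ref{T1}.

\section{Proofs of Corollary \ref{C} and Theorem \ref{T4}}

\begin{proof}[Proof of Corollary \ref{C}]
Let $\langle\cdot,\cdot\rangle$ be the bilinear form of $|p|^2-q^2$, and let $\Gamma=\mathrm{SO}^+(n+1,1;\mathbb Z)$. By \cite{BH}, $\Gamma$ is a lattice with finitely many orbits on $V_D$, and the stabilizer of $v\in V_D$ is a lattice in the orthogonal group of $v^\perp$. So the spheres $F_v=\{\xi\colon p\cdot\xi=q\}$, for $v=(p,q)\in V_D$, form a family of type (B), with $h(F_v)=|p|/\sqrt D$.

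Assume $q\ge0$. Let $\theta$ be the angle between $\xi$ and $p$, and let $\sin\theta_0=\sqrt D/|p|$ with $0<\theta_0\le\pi/2$. Then
$$|p\cdot\xi-q|=|p|\,|\cos\theta-\cos\theta_0|\asymp_D\rho(\xi,F_v)\big(1+h(F_v)\rho(\xi,F_v)\big).$$
Since $N\psi(N)\to0$, the set $\cS_D(\psi)$ lies between two sets $\cS\big(c\,\psi(\sqrt D\,\cdot)\big)$ with constants $c>0$. These changes of $\psi$ affect neither $\lambda$ nor the convergence of the series.

Two distinct spheres $F_v,F_{v'}$ cross if and only if $|\langle v,v'\rangle|<D$, and are tangent if and only if $|\langle v,v'\rangle|=D$. Crossing pairs always exist. For $D=1$, take two coordinate vectors. For $D\ge2$, write $D-1=x^2+y^2-z^2$ with $x\in\{0,1\}$. The two vectors $(\pm1,x,y,0,\ldots,0;z)$ then have product $D-2$. For $n\ge3$ we have $n-2+1/\lambda\ge2(n-1)/(1+\lambda)$, so Theorems \ref{T2} and \ref{T3} give the assertions.

Let $n=2$. Now $2/(1+\lambda)\ge1/\lambda$, so it remains to decide when tangent pairs exist. If $D=x^2+y^2$, take $(x,y,0;0)$ and $(x,y,1;1)$. Conversely, let $v\ne v'$ and $\langle v,v'\rangle=D$. Then $u=v-v'$ is a nonzero isotropic vector orthogonal to $v$. By Witt cancellation, the rational quadratic space $u^\perp/\mathbb Qu$ is isometric to $x^2+y^2$. It represents $D$, so $D$ is a sum of two rational squares, and hence of two integer squares.
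\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Take the radius in the definition of $\mathcal R_t$ to be at least $c_0$. By Lemma \ref{run}, $\mathcal R_t(\xi)$ differs by $O(1)$ from the greatest length of the intersection of a run with $[0,t]$. So the lower limit is $0$ off $\Lambda$ and $1$ on the members of $\F$. For $\xi\in\Lambda^*$, a run meets $[0,t]$ in length at least $\alpha t$ exactly when it starts by time $(1-\alpha)t$ and has length at least $\alpha t$. By \eqref{nu},
$$\liminf_{t\to\infty}\frac{\mathcal R_t(\xi)}t=\frac{\hat\nu(\xi)}{1+\hat\nu(\xi)},$$
where the right side is $1$ if $\hat\nu(\xi)=\infty$. Apply Theorem \ref{T1} with $w=\alpha/(1-\alpha)$.
\end{proof}

\end{document}
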